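\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\bar\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\begin{document}

\begin{center}
{\LARGE Parabolic equations with discrete state-dependent delay:\\[2pt]
sharp conditions for smoothness on the solution manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We determine when the evolution operators of the parabolic equation
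$\dot u+Au=B(u(t-r(u_t)))$, $0\le r\le h$, are $C^1$-smooth on the solution
manifold. This was known for $B$ with values in $D(A^\alpha)$, $\alpha>0$. If
$DB$ is locally H\"older, it holds for all times and all $C^1$ delays if and
only if the semivariation of $t\mapsto e^{-At}DB(x)$ is locally bounded in $x$.
With no smoothing property of $B$, and a mild condition on $r$, it holds for
$t\ge 2h$ and can fail for every $t\in(0,2h)$. For arbitrary $C_0$-semigroups
and general delay terms we characterize the spaces which can replace
$D(A^\alpha)$.
\end{abstract}

\noindent{\it Keywords:} state-dependent delay, parabolic equation, solution
manifold, bounded semivariation.

\section{Introduction}

In many models of population dynamics and control, the time needed for
maturation or for a feedback to act depends on the state of the system. If
diffusion is present too, one arrives at a parabolic equation with a
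state-dependent delay. Linearization and the other local methods of dynamical
systems require a phase space on which the solutions of such an equation depend
differentiably on their initial histories.

For ordinary differential equations this problem is well understood. Continuous
histories do not determine solutions uniquely \cite{Driver}. Walther
\cite{Walther} showed that the $C^1$ histories compatible with the equation form
a manifold, the {\it solution manifold}, on which all evolution operators are
$C^1$-smooth. The resulting theory is surveyed in \cite{HKWW}.

For partial differential equations there are by now many results on existence
and well-posedness, see e.g.\ \cite{RZ,HPW,AW,Wang}. The counterpart of
Walther's theorem is due to Krisztin and Rezounenko \cite[Theorem 3]{KR}. They
consider $\dot u+Au=B(u(t-r(u_t)))$ in $L^2(\Omega)$, with a compact analytic
semigroup $e^{-At}$ and a $C^1$ delay $0\le r\le h$. They prove that the
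evolution operators $G_t$ are $C^1$-smooth on a solution manifold $X_F$,
provided $B$ maps $L^2(\Omega)$ smoothly into $D(A^\alpha)$ for some
$\alpha>0$. This smoothing assumption is designed for reaction terms which are
non-local in space, and it excludes even $B=\id$. Lv, Yuan and Pei continued
this line of work with the joint differentiability in time and state
\cite{LYP} and with linearized stability \cite{LPY}. To our knowledge it has not
been decided whether smoothing is needed, or how much of it.

The aim of this paper is to answer both questions on the same manifold $X_F$.
The relevant quantity is the semivariation $\kappa(K)$ of $t\mapsto e^{-At}K$,
which is familiar from linear maximal regularity \cite{Travis,JSW,PS}. We first
show that a space $Y$ can replace $D(A^\alpha)$ if and only if its embedding
$J$ satisfies $\kappa(J)<\infty$ (Theorem~\ref{T2}). Here the Banach space and
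the $C_0$-semigroup are arbitrary, and the delay term is as general as in
Walther's theorem. Our main result, Theorem~\ref{T3}, concerns an analytic
semigroup and an individual map $B$ with a locally H\"older derivative. If
$\kappa(DB(\cdot))$ is locally bounded, then all $G_t$ are $C^1$-smooth for
every $C^1$ delay. If it is not, then for one explicit smooth delay no $G_t$
with $0<t<2h$ is even locally Lipschitz. In both cases $G_t$ is $C^1$-smooth for
all $t\ge2h$, under a mild H\"older condition on $Dr$. The H\"older condition on
$DB$ cannot be omitted (Remark~\ref{R2}).

In particular, for $B=\id$ in $L^2(\Omega)$ the conclusion of \cite{KR} fails
for every non-constant smooth delay, and is restored from time $2h$ on. The last
section makes the criterion explicit for self-adjoint $A$. For the Dirichlet
Laplacian, $D(\log^\beta(2+A))$ can replace $D(A^\alpha)$ exactly when
$\beta>1/2$. There we also treat local reaction terms and the threshold delay of
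\cite{KR}.

\section{Preliminaries and well-posedness}

Let $E\ne\{0\}$ be a real Banach space and let $Y\subset E$ be a Banach space
with continuous embedding $J:Y\to E$. The case $Y=E$ is allowed. Fix $h>0$ and
put $C=C([-h,0];E)$ and $C^1=C^1([-h,0];E)$, with
$\|\ph\|_{C^1}=\|\ph\|_C+\|\dot\ph\|_C$. We study the problem
\begin{equation}\label{eq}
\dot u(t)+Au(t)=F(u_t),\quad t\ge0,\qquad u_0=\ph,
\end{equation}
where $u_t(\theta)=u(t+\theta)$ for $\theta\in[-h,0]$. Throughout we assume the
following.

\smallskip
{\it {\bf (H1)} $-A$ generates a $C_0$-semigroup $S(t)=e^{-At}$ on $E$.}

\smallskip
{\it {\bf (S)} $F:U\to Y$ is $C^1$-smooth on an open set $U\subset C^1$. Each
point of $U$ has a neighbourhood $V$ and a constant $L$ such that
$\|DF(\psi)\chi\|_Y\le L\|\chi\|_C$ for $\psi\in V$, $\chi\in C^1$.}

\smallskip
By density, $DF(\psi)$ extends to $D_eF(\psi)\in L(C,Y)$, and
$(\psi,\chi)\mapsto D_eF(\psi)\chi$ is continuous on $U\times C$. So (S) is the
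condition of \cite{HKWW}. The main example is the discrete delay
\begin{equation}\label{F}
F(\ph)=B(\ph(-r(\ph))),\qquad U=C^1,
\end{equation}
with $C^1$-smooth maps $B:E\to Y$ and $r:C\to[0,h]$. It satisfies (S), because
$(\ph,s)\mapsto\ph(s)$ is $C^1$-smooth on $C^1\times[-h,0]$ and
\begin{equation}\label{DF}
DF(\ph)\chi=DB(\ph(-r(\ph)))\,\big[\chi(-r(\ph))-\dot\ph(-r(\ph))\,Dr(\ph)\chi\big].
\end{equation}
As in \cite{KR}, we use the Banach space
$X=\{\ph\in C^1:\ph(0)\in D(A)\}$ with the norm
$\|\ph\|_X=\|\ph\|_{C^1}+\|A\ph(0)\|$, and its subset
\[
X_F=\{\ph\in X\cap U:\ \dot\ph(0)+A\ph(0)=F(\ph)\}.
\]

\begin{definition}
A solution of \eqref{eq} on $[-h,T)$ is a function $u\in C^1([-h,T);E)$ such
that $u_t\in U$, $u(t)\in D(A)$ and \eqref{eq} holds for $0\le t<T$.
\end{definition}

For a solution, $t\mapsto u_t$ is a continuous curve in $X_F$.

We give $D(A)$ the graph norm and write $(S*f)(t)=\int_0^tS(t-s)f(s)\,ds$. The
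norm of the H\"older space $C^\gamma$ is the sum of the maximum norm
$\|\cdot\|_\infty$ and the H\"older seminorm. We recall two facts, see
\cite[Chapter 4]{Pazy}. If $f$ is continuous and $v=S(\cdot)x+S*f$, then
$v(t)-v(s)=-A\int_s^tv+\int_s^tf$. Since $A$ is closed, $v(t)\in D(A)$ and
$\dot v(t)+Av(t)=f(t)$ wherever $v$ is differentiable, and $v$ is $C^1$ on an
interval if and only if it is continuous into $D(A)$ there. Secondly, if $f$ is
$C^1$, then $S*f$ has the derivative $S(\cdot)f(0)+S*\dot f$.

For $K\in L(Y,E)$ the {\it semivariation} of $S(\cdot)K$ on $[0,T]$ is
\[
\kappa_T(K)=\sup\Big\|\sum_{i=1}^n\big(S(t_{i-1})-S(t_i)\big)Ky_i\Big\|\in[0,\infty],
\]
the supremum being over all $0=t_0<\dots<t_n=T$ and $\|y_i\|_Y\le1$. We put
$\kappa=\kappa_1$. Clearly $\kappa_T$ is non-decreasing in $T$ and
$\kappa_{T+T'}\le\kappa_T+\|S(T)\|\kappa_{T'}$. Hence $\kappa_T(K)$ and
$\kappa(K)$ are comparable, with constants independent of $K$.

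The link between semivariation and regularity is due to Travis \cite{Travis} for
$K=\id$; for general $K$ see \cite[Appendix A.2]{PS}. We include a proof of the
version we need.

\begin{lemma}\label{L1}
Let $K\in L(Y,E)$ and $T>0$.

{\bf (i)} If $\kappa(K)<\infty$ and $g\in C([0,T];Y)$, then
$S*Kg\in C([0,T];D(A))\cap C^1([0,T];E)$ and
$\|A(S*Kg)\|_\infty\le\kappa_T(K)\|g\|_\infty$.

{\bf (ii)} $\kappa_T(K)$ is the supremum of $\|A\int_0^TS(s)Kg(s)\,ds\|$ over
all $g\in C^1_c((0,T);Y)$ with $\|g\|_\infty\le1$.

{\bf (iii)} If $\kappa(K)=\infty$, there is a bounded continuous $g:\R\to Y$
such that $(S*Kg)(t)\notin D(A)$ for every rational $t>0$.
\end{lemma}

\begin{proof}
We have $A\int_s^tS(\xi)x\,d\xi=(S(s)-S(t))x$. So $\kappa_T(K)$ is the norm of
$g\mapsto A\int_0^TS(s)Kg(s)\,ds$ on step functions. If it is finite, the bound
extends to continuous $g$ because $A$ is closed. This gives the estimate in (i)
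and one inequality in (ii). The function $A(S*Kg)$ is continuous for $g$ of
class $C^1$, hence for all continuous $g$. This proves (i).

Given $t_i$ and $y_i$, put $g_m=\sum_i\zeta_{i,m}y_i$. Here
$\zeta_{i,m}\in C^1_c(t_{i-1},t_i)$ increases from $0$ to $1$ within distance
$1/m$ of $t_{i-1}$, decreases to $0$ within distance $1/m$ of $t_i$, and equals
$1$ in between. Then $\|g_m\|_\infty\le1$ and
\[
A\int_0^TS(s)Kg_m(s)\,ds=\int_0^TS(s)K\dot g_m(s)\,ds\ \longrightarrow\
\sum_i\big(S(t_{i-1})-S(t_i)\big)Ky_i .
\]
This proves (ii).

Let $\kappa(K)=\infty$ and $t>0$. The operator $g\mapsto A(S*Kg)(t)$, with its
natural domain in $C_b(\R;Y)$, is closed, and it is unbounded by (ii). Its
domain is a proper subspace by the closed graph theorem, and so is meagre by the
open mapping theorem. Baire's theorem gives (iii).
\end{proof}

If $S$ is analytic, then $\|AS(t)\|\le c/t$ on $(0,T]$. Together with the
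boundedness of $S$ this gives
\begin{equation}\label{an}
\|S(t)-S(s)\|\le c\,\big((t-s)/s\big)^{1/2},\qquad 0<s<t\le T.
\end{equation}

\begin{lemma}\label{L2}
Let $S$ be analytic, $f\in C([0,T];E)$, $0<\gamma\le1$, and let
$\cI\subset[0,T]$ be an interval or a point. Suppose that
$\|f(t)-f(s)\|\le H(t-s)^\gamma$ for $t\in\cI$, $0\le s\le t$. Then
$S*f\in C(\cI;D(A))$ and
\[
\|A(S*f)(t)\|\le c\,\big(\|f\|_\infty+H^{1/2}\|f\|_\infty^{1/2}\big),\qquad t\in\cI,
\]
where $c$ depends only on $S$, $T$ and $\gamma$.
\end{lemma}

\begin{proof}
Write $A(S*f)(t)=(\id-S(t))f(t)+\int_0^tAS(s)[f(t-s)-f(t)]\,ds$. The integrand
is bounded by $c\,(2H\|f\|_\infty)^{1/2}s^{\gamma/2-1}$. This justifies the
formula and gives the estimate. Continuity follows by dominated convergence.
\end{proof}

Our next assumption covers both situations considered in this paper.

\smallskip
{\it {\bf (H2)} The semigroup $S$ is analytic, or $\kappa(J)<\infty$.}

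\smallskip
By \eqref{an} in the first case and Lemma~\ref{L1}(i) in the second, (H2)
implies
\begin{equation}\label{hol}
\|S*g\|_{C^{1/2}([0,T];E)}\le c\,\|g\|_{C([0,T];Y)} .
\end{equation}

\begin{theorem}\label{T1}
Assume (H1), (H2) and (S). For every $\ph\in X_F$, problem \eqref{eq} has a
unique maximal solution $u^\ph:[-h,t_\ph)\to E$. The set
$\Upsilon=\{(t,\ph):0\le t<t_\ph\}$ is open in $[0,\infty)\times X_F$, and
$G(t,\ph)=G_t(\ph)=u^\ph_t$ is a continuous semiflow $\Upsilon\to X_F$.
Moreover, $u=u^\ph$ satisfies
\begin{equation}\label{udot}
\dot u(t)=S(t)\dot\ph(0)+\int_0^tS(t-s)D_eF(u_s)\dot u_s\,ds,\qquad 0\le t<t_\ph .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\bph\in X_F$. Take a closed $C^1$-ball $V\subset U$ with centre $\bph$ and
radius $\rho$ on which the bound in (S) holds. Then $F$ is Lipschitz on $V$ with
respect to $\|\cdot\|_C$. For $\ph\in X_F$ with $\|\ph-\bph\|_X<\eps$ put
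\[
\mathcal K_\ph=\{u\in C^1([-h,T];E):\ u_0=\ph,\ \
\|\dot u(t)-\dot{\bph}(0)\|\le\rho/2\ \text{ on }[0,T]\}.
\]
For small $\eps$ and $T$ this set is non-empty, and its elements satisfy
$u_t\in V$ for $0\le t\le T$. Define $\Gamma u=\ph$ on $[-h,0]$ and
$\Gamma u=S(\cdot)\ph(0)+S*F(u_\cdot)$ on $[0,T]$. The identity
\[
F(u_{s+\delta})-F(u_s)=\int_0^1D_eF\big(u_s+\mu(u_{s+\delta}-u_s)\big)(u_{s+\delta}-u_s)\,d\mu
\]
shows that $s\mapsto F(u_s)$ has the continuous derivative $D_eF(u_s)\dot u_s$.
Since $\ph\in X_F$, it follows that $\Gamma u\in C^1([-h,T];E)$ and that its
derivative on $[0,T]$ is the right-hand side of \eqref{udot}. Hence, for small
$\eps$ and $T$, $\Gamma$ maps $\mathcal K_\ph$ into itself and is a contraction
in the maximum norm.

The iterates $\Gamma^nu$ converge uniformly, and their derivatives are
equicontinuous by \eqref{hol}. A uniformly convergent sequence with
equicontinuous derivatives converges in $C^1$, because the derivatives are
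approximated by difference quotients uniformly in $n$. The limit is a solution
and satisfies \eqref{udot}.

Gronwall's inequality gives uniqueness and
$\|u^\psi-u^\ph\|_\infty\le c\|\psi-\ph\|_C$ on $[-h,T]$. If $\ph_n\to\ph$ in
$X_F$, the functions $\dot u^{\ph_n}$ are equicontinuous by \eqref{udot} and
\eqref{hol}. So $u^{\ph_n}\to u^\ph$ in $C^1([-h,T];E)$, and then
$Au^{\ph_n}\to Au^\ph$ uniformly on $[0,T]$ by \eqref{eq}. This proves the
theorem locally. A compact piece of an orbit is covered by finitely many of
these neighbourhoods, and the global statement follows by continuation.
\end{proof}

\begin{remark}
In \cite{Walther,KR} the contraction acts in $C^1$. This needs a small constant,
which in \cite{KR} is supplied by a factor $T^\alpha$. We contract only in the
maximum norm, so we never need $\kappa_T(J)\to0$ as $T\to0$.
\end{remark}

\section{Smoothness on the solution manifold}

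For $0<\eta<h$ put $a_\eta(\theta)=\theta(1+\theta/\eta)^2$ on $[-\eta,0]$ and
$a_\eta=0$ on $[-h,-\eta]$. Then $a_\eta(0)=0$, $\dot a_\eta(0)=1$,
$|\dot a_\eta|\le1$ and $|a_\eta|\le\eta$. The first assertion of the next lemma
and its proof are those of \cite[Lemma 1]{KR}.

\begin{lemma}\label{L3}
{\bf (i)} If $X_F\neq\emptyset$, it is a $C^1$ submanifold of $X$, and
\[
T_\ph X_F=\{\chi\in X:\dot\chi(0)+A\chi(0)=DF(\ph)\chi\}.
\]

{\bf (ii)} For $\bph\in X_F$ and small $\eta>0$ there are a neighbourhood $N$ of
$\bph$ in $X$ and a $C^1$ map $\pi:N\to X_F$ which is the identity on
$N\cap X_F$ and satisfies $\pi(\psi)=\psi$ on $[-h,-\eta]$ for all $\psi\in N$.

{\bf (iii)} Each $T_\ph X_F$ is dense in $C$. If $F$ has the form \eqref{F},
then $X_F$ is dense in $C$.
\end{lemma}

\begin{proof}
The set $X_F$ is the zero set of $\Phi(\ph)=\dot\ph(0)+A\ph(0)-F(\ph)$. For
$y\in E$ we have $D\Phi(\ph)(a_\eta y)=y-DF(\ph)(a_\eta y)$, and the last term
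has norm at most $c\eta\|y\|$. For small $\eta$, the map
$y\mapsto D\Phi(\ph)(a_\eta y)$ is therefore an isomorphism of $E$ whose inverse
has norm at most $2$. So $D\Phi(\ph)$ has a bounded right inverse, which gives
(i). The implicit function theorem solves $\Phi(\psi+a_\eta y)=0$ for
$y=y(\psi)$ near $(\bph,0)$. Put $\pi(\psi)=\psi+a_\eta y(\psi)$ to get (ii).

For $\chi\in X$ there is $y$ with $\|y\|\le2\|D\Phi(\ph)\chi\|$ and
$\chi+a_\eta y\in T_\ph X_F$. Let $\eta\to0$ and use that $X$ is dense in $C$.
Finally let $F$ be as in \eqref{F}, $\psi\in X$ and $R=\|\Phi(\psi)\|+1$. The
functions $\psi+a_\eta y$, $\|y\|\le R$, are bounded in $C^1$ and tend to $\psi$
in $C$ as $\eta\to0$. By \eqref{DF}, $D_eF$ is bounded on them, uniformly for
small $\eta$. Hence $y\mapsto F(\psi+a_\eta y)-F(\psi)-\Phi(\psi)$ is a
contraction of the ball $\|y\|\le R$ for small $\eta$. Its fixed point satisfies
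$\psi+a_\eta y\in X_F$.
\end{proof}

A map on $X_F$ is $C^1$-smooth near $\bph$ exactly when its composition with
$\pi$ is. In that case it is Lipschitz near $\bph$ with respect to
$\|\cdot\|_X$.

Assume (H2), and fix $\bph\in X_F$ and $0<T<t_{\bph}$. From now on $W$ denotes a
sufficiently small open neighbourhood of $\bph$ in $X_F$. By Theorem~\ref{T1}
and the compactness of $\{u_t^{\bph}:0\le t\le T\}$, we may assume that the
solutions $u=u^\ph$, $\ph\in W$, are bounded in $C^1([-h,T];E)$. We may also
assume that $D_eF$ is defined and uniformly bounded on the line segments joining
$u^\ph_t$ to $u^\psi_t$ for $\ph,\psi\in W$, $t\in[0,T]$. For $\chi\in X$ let
$v=v^{\ph,\chi}\in C([-h,T];E)$ and $f=f^{\ph,\chi}\in C([0,T];Y)$ be defined by
the linear Volterra equation
\begin{equation}\label{var}
v_0=\chi,\qquad v=S(\cdot)\chi(0)+S*f\ \text{ on }[0,T],\qquad f(t)=D_eF(u_t)v_t .
\end{equation}
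It is uniquely solvable by successive approximation. Constants $c$ below are
independent of $\ph\in W$ and of $\chi$. By Gronwall's inequality and
\eqref{hol},
\begin{equation}\label{vb}
\|v\|_{C^{1/2}([-h,T];E)}+\|f\|_{C([0,T];Y)}\le c\,\|\chi\|_X .
\end{equation}
We also need an interpolation inequality. For a Banach space $Z$ and
$\Lambda\in L(C,Z)$,
\begin{equation}\label{int}
\|\Lambda\xi\|\le2\,\|\Lambda\|_{L(C,Z)}^{1/2}\,\|\Lambda\|_{L(C^1,Z)}^{1/2}\,\|\xi\|_{C^{1/2}} .
\end{equation}
Indeed, extend $\xi$ by constants and let $\xi^\delta$ be its moving average
over intervals of length $\delta\le1$. Then
$\|\xi-\xi^\delta\|_C\le\delta^{1/2}\|\xi\|_{C^{1/2}}$ and
$\|\xi^\delta\|_{C^1}\le\delta^{-1/2}\|\xi\|_{C^{1/2}}$. For $\Lambda\neq0$ take
$\delta=\|\Lambda\|_{L(C^1,Z)}/\|\Lambda\|_{L(C,Z)}$.

\begin{proposition}\label{P1}
Assume (H2). The operators $X\ni\chi\mapsto v^{\ph,\chi}\in C([-h,T];E)$ and
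$X\ni\chi\mapsto f^{\ph,\chi}\in C([0,T];Y)$ are norm continuous in $\ph\in W$.
The map $W\ni\ph\mapsto u^\ph\in C([-h,T];E)$ is $C^1$-smooth, with derivative
$T_\ph X_F\ni\chi\mapsto v^{\ph,\chi}$.
\end{proposition}

\begin{proof}
Let $\ph,\psi\in W$, $w=u^\psi-u^\ph$ and
\[
\omega=\sup\big\{\|D_eF(u^\ph_t+\mu w_t)-D_eF(u^\ph_t)\|_{L(C^{1/2},Y)}:\
t\in[0,T],\ \mu\in[0,1]\big\}.
\]
As $\psi\to\ph$ we have $w\to0$ in $C^1$. So $\omega\to0$, by \eqref{int} and
the continuity of $DF$ along the compact set $\{u^\ph_t\}$. By \eqref{vb},
\[
\|f^{\psi,\chi}(t)-f^{\ph,\chi}(t)\|_Y\le
c\,\|v_t^{\psi,\chi}-v_t^{\ph,\chi}\|_C+c\,\omega\|\chi\|_X ,
\]
and Gronwall's inequality gives the first assertion. As in \eqref{vb}, we have
$\|w\|_{C^{1/2}}\le c\|\psi-\ph\|_X$. Therefore
\[
\|F(u^\psi_t)-F(u^\ph_t)-D_eF(u^\ph_t)w_t\|_Y\le c\,\omega\|\psi-\ph\|_X .
\]
Gronwall's inequality yields
$\|w-v^{\ph,\psi-\ph}\|_\infty\le c\,\omega\|\psi-\ph\|_X$. Composing with
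$\pi$, we obtain the second assertion.
\end{proof}

It remains to control the single term $A(S*f)$.

\begin{lemma}\label{L4}
Assume (H2) and let $0\le s_0<T$. Suppose that $\chi\mapsto A(S*f^{\ph,\chi})$
is a bounded operator $X\to C([s_0,T];E)$ which is norm continuous in
$\ph\in W$. Then $G_t$ is $C^1$-smooth on $W$ for $s_0+h\le t\le T$, and for all
$t\in[0,T]$ if $s_0=0$. Its derivative is $DG_t(\ph)\chi=v_t$, and on $[s_0,T]$
the function $v=v^{\ph,\chi}$ is $C^1$ and satisfies
\begin{equation}\label{vareq}
\dot v(t)+Av(t)=D_eF(u_t)v_t .
\end{equation}
\end{lemma}

\begin{proof}
On $[s_0,T]$ we have $Av=S(\cdot)A\chi(0)+A(S*f)$ and $\dot v=f-Av$. So
$\chi\mapsto v^{\ph,\chi}$ is a bounded operator from $X$ into
$Z=C^1([s_0,T];E)\cap C([s_0,T];D(A))$ and is norm continuous in $\ph$. By
Proposition~\ref{P1},
\[
u^{\pi(\psi+\xi)}-u^{\pi(\psi)}=\int_0^1v^{\pi(\psi+\mu\xi),\,D\pi(\psi+\mu\xi)\xi}\,d\mu
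\]
for small $\xi\in X$. The integrand is continuous in $Z$, so the identity holds
in $Z$. It shows that $\ph\mapsto u^\ph\in Z$ is $C^1$-smooth. For $t\ge s_0+h$
the segment $u_t\in X$ is a bounded linear function of $u\in Z$. If $s_0=0$,
every segment is a bounded linear function of the pair $(\ph,u)$, which lies in
the closed subspace of $X\times Z$ of pairs matching to first order at $0$.
\end{proof}

\begin{proposition}\label{P2}
Let $\kappa(J)<\infty$. Then every $G_t$, $t\ge0$, is $C^1$-smooth. If $S$ is
also analytic, then $G$ is $C^1$-smooth on $\{(t,\ph)\in\Upsilon:t>h\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L1}(i) and Proposition~\ref{P1}, Lemma~\ref{L4} applies with
$s_0=0$.

Let $S$ be analytic and $\eps>0$. By \eqref{udot} and Lemma~\ref{L1}(i), the map
$\ph\mapsto\dot u^\ph$ is continuous into $C^1([\eps,T];E)\cap C([\eps,T];D(A))$.
So $\partial_tG=\dot u_t$ exists in $X$ and is continuous for $t>h+\eps$. The
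derivative $DG_t(\ph)$ is continuous in $\ph$, uniformly in $t$. To obtain its
continuity in $t$, we fix $\ph$ and show that $Av$ and $\dot v=f-Av$ are
equicontinuous on $[\eps,T]$ for $\|\chi\|_X\le1$. The functions $f$ are
equicontinuous in $Y$ by \eqref{vb} and \eqref{int}. Extend $f_0=f-f(0)$ by zero
to negative times. Then
\[
Av(t)=S(t)A\chi(0)+(\id-S(t))f(0)+A(S*f_0)(t).
\]
The first two terms are equicontinuous by \eqref{an}. The increment of the last
one over a time $\delta$ is at most
$\kappa_T(J)\|f_0-f_0(\cdot-\delta)\|_\infty$.
\end{proof}

\begin{proposition}\label{P3}
Let $\kappa(J)=\infty$ and $r\equiv h$. There are a $C^1$ map $B:E\to Y$ and a
$C^1$ curve $\ph_\mu$ in $X_F$ such that $\mu\mapsto u_t^{\ph_\mu}\in X$ is not
differentiable at $0$ for any rational $t\in(0,h/2)$.
\end{proposition}

\begin{proof}
Take $g$ from Lemma~\ref{L1}(iii) with $K=J$, and put $\hat g(\xi)=\int_0^\xi g$.
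Choose $e\in E$ and $\lambda\in E^*$ with $\lambda e=1$, and let
$B(x)=\hat g(\lambda x)$. Let $\zeta$ be a $C^1$ function which is $1$ on
$[-h,-h/2]$ and vanishes near $0$. Then
\[
\ph_\mu(\theta)=(\theta+h+\mu)\zeta(\theta)e+a_{h/2}(\theta)\hat g(\mu)
\]
is a $C^1$ curve in $X_F$, and on $[0,h/2]$ the solution is
$u^{\ph_\mu}(t)=\int_0^tS(t-s)\hat g(s+\mu)\,ds$. Its derivative in $E$ at
$\mu=0$ is $(S*g)(t)$, which is not in $D(A)$ for rational $t>0$.
\end{proof}

Theorem~\ref{T1} and Propositions~\ref{P2} and \ref{P3} together give our first
characterization.

\begin{theorem}\label{T2}
Assume (H1). The following statements are equivalent.

{\bf (a)} $\kappa(J)<\infty$.

{\bf (b)} For every $F:U\to Y$ satisfying (S), problem \eqref{eq} generates a
continuous semiflow on $X_F$ whose evolution operators $G_t$, $t\ge0$, are all
$C^1$-smooth.

\noindent In this case $DG_t(\ph)\chi=v_t$ for $\chi\in T_\ph X_F$, where
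$v\in C^1([-h,t_\ph);E)$ solves \eqref{vareq} with $v_0=\chi$. If $S$ is also
analytic, then $G$ is jointly $C^1$-smooth for $t>h$.
\end{theorem}

For analytic $S$ and $Y=D(A^\alpha)$, $0<\alpha\le1$, we have
$\kappa(J)\le\int_0^1\|AS(s)J\|\,ds\le c\int_0^1s^{\alpha-1}ds<\infty$. So
Theorem~\ref{T2} contains \cite[Theorem 3]{KR}.

\medskip

The obstruction in Proposition~\ref{P3} comes from a rough nonlinearity. We now
turn to a given, more regular $B$ with no smoothing property. Here the only
obstruction will be the state dependence of the delay. We assume

\smallskip
{\it {\bf (H3)} $S$ is analytic, $Y=E$, and $F$ has the form \eqref{F} with
$C^1$ maps $B:E\to E$ and $r:C\to[0,h]$. The derivative $DB:E\to L(E)$ is
locally H\"older continuous.}

\smallskip
Some statements need a similar property of the delay.

\smallskip
{\it {\bf (H4)} Every $\ph\in C^1$ has a neighbourhood in $C^1$ on which
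$\|Dr(\psi_1)-Dr(\psi_2)\|_{C^*}\le H\|\psi_1-\psi_2\|_C^\gamma$ for some
$H,\gamma>0$.}

\smallskip
Every $C^2$ delay satisfies (H4), and so does the threshold delay of Section~4.
Put
\[
\sigma(t)=t-r(u_t),\qquad K(t)=DB(u(\sigma(t))),\qquad \ell(t)=Dr(u_t)v_t .
\]
We add the index $\ph$ where necessary. By \eqref{DF},
\begin{equation}\label{f}
f(t)=K(t)\big[v(\sigma(t))-\ell(t)\,\dot u(\sigma(t))\big].
\end{equation}
We have $\dot\sigma(t)=1-Dr(u_t)\dot u_t$, so $\sigma\in C^1[0,T]$ depends
continuously on $\ph$. The maps $u$, $\sigma$ and $t\mapsto u_t\in C$ are
Lipschitz, uniformly in $\ph\in W$. By compactness and \eqref{vb} there is
$\gamma\in(0,1/2]$ such that
\begin{equation}\label{Kl}
\|K\|_{C^\gamma}\le c,\qquad\|v\circ\sigma\|_{C^\gamma}\le c\|\chi\|_X,
\qquad\text{and, under (H4),}\quad\|\ell\|_{C^\gamma}\le c\|\chi\|_X .
\end{equation}
The remaining factor $\dot u\circ\sigma$ in \eqref{f} is in general only
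continuous.

\begin{proposition}\label{P4}
Assume (H3). If $x\mapsto\kappa(DB(x))$ is locally bounded on $E$, or if $r$ is
constant, then every $G_t$, $t\ge0$, is $C^1$-smooth.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{L4} with $s_0=0$. If $r$ is constant,
then $\ell=0$ and $\|f\|_{C^\gamma}\le c\|\chi\|_X$. It suffices to apply
Lemma~\ref{L2} to $f^{\ph,\chi}$ and to $f^{\psi,\chi}-f^{\ph,\chi}$, and to use
Proposition~\ref{P1}.

Let $\kappa(DB(\cdot))$ be locally bounded. By compactness,
$\kappa_T(K(t))\le c$ for $t\in[0,T]$, $\ph\in W$. For $g\in C([0,T];E)$ and
fixed $t$ write
\[
K(s)g(s)=K(t)g(s)+(K(s)-K(t))g(s).
\]
Apply Lemma~\ref{L1}(i) to the first term and Lemma~\ref{L2}, with $\cI=\{t\}$,
to the second. We find that $Q_\ph g=A(S*(K_\ph g))$ is defined on all of
$[0,T]$ and
\begin{equation}\label{Q}
\|Q_\ph g\|_\infty\le c\,\|g\|_\infty .
\end{equation}
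If $g$ is $C^1$, Lemma~\ref{L2} also shows that $Q_\ph g$ is continuous and
\[
\|(Q_\psi-Q_\ph)g\|_\infty\le c\,\|K_\psi-K_\ph\|_\infty^{1/2}\,\|g\|_{C^1}.
\]
Moving averages approximate a bounded equicontinuous family, uniformly and to
any accuracy, by a family bounded in $C^1$. In view of \eqref{Q}, $Q_\ph g$ is
therefore continuous for every continuous $g$. Moreover $Q_\psi g\to Q_\ph g$ as
$\psi\to\ph$, uniformly on bounded equicontinuous sets of functions $g$.

Now put $g^{\ph,\chi}=v\circ\sigma-\ell\cdot(\dot u\circ\sigma)$, so that
$A(S*f^{\ph,\chi})=Q_\ph g^{\ph,\chi}$. For fixed $\ph$ the family
$\{g^{\ph,\chi}:\|\chi\|_X\le1\}$ is bounded and equicontinuous, by \eqref{vb}
and the continuity of $t\mapsto Dr(u_t)\in C^*$. By Theorem~\ref{T1},
Proposition~\ref{P1} and \eqref{vb}, we have
$\|g^{\psi,\chi}-g^{\ph,\chi}\|_\infty\to0$ as $\psi\to\ph$, uniformly for
$\|\chi\|_X\le1$. Hence
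\[
Q_\psi g^{\psi,\chi}-Q_\ph g^{\ph,\chi}
=Q_\psi(g^{\psi,\chi}-g^{\ph,\chi})+(Q_\psi-Q_\ph)g^{\ph,\chi}\to0
\]
uniformly for $\|\chi\|_X\le1$.
\end{proof}

The next result needs no condition on $\kappa$. For $t\ge h$ we have
$\sigma(t)\ge0$, and $\dot u$ is locally H\"older at positive times. This
regularity degenerates as $\sigma(t)\to0$. But then $r$ is close to its upper
bound, so $Dr$ is small. This is what allows us to include the endpoint $2h$.

\begin{proposition}\label{P5}
Assume (H3) and (H4). Then $G_t$ is $C^1$-smooth for every $t\ge2h$.
\end{proposition}

\begin{proof}
Let $2h\le T<t_{\bph}$. By (H4) and compactness we may decrease $\gamma$ and
find $\rho>0$ such that
$\|Dr(u_t+\xi)-Dr(u_t)\|_{C^*}\le c\|\xi\|_C^\gamma$ for $\|\xi\|_{C^1}\le\rho$,
$t\in[0,T]$, $\ph\in W$. Put $\nu=\gamma/(2+2\gamma)$ and $d=h-r(u_t)$. We argue
as in Glaeser's inequality for non-negative functions \cite{Glaeser}. If
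$\|\xi\|_{C^1}=\delta\le\rho$, then
\[
h\ge r(u_t+\xi)\ge r(u_t)+Dr(u_t)\xi-c\,\delta^{1+\gamma}.
\]
So $\|Dr(u_t)\|_{(C^1)^*}\le d/\delta+c\delta^\gamma$. Take
$\delta=\rho(d/h)^{1/(1+\gamma)}$, or let $\delta\to0$ if $d=0$. This gives
$\|Dr(u_t)\|_{(C^1)^*}\le c\,d^{2\nu}$. For $t\ge h$ we have
$0\le d\le\sigma(t)$. Thus \eqref{int} and \eqref{vb} imply
\begin{equation}\label{gl}
|\ell(t)|\le c\,\sigma(t)^\nu\|\chi\|_X,\qquad h\le t\le T.
\end{equation}
Next,
\begin{equation}\label{wh}
s_1^\nu\,\|\dot u(s_1)-\dot u(s_2)\|\le c\,|s_1-s_2|^\nu,
\qquad s_1\in[0,T],\ s_2\in[-h,T].
\end{equation}
If $|s_1-s_2|\ge s_1/2$, this holds because $\dot u$ is bounded. Otherwise
$s_2>s_1/2$, and \eqref{udot}, \eqref{an} and \eqref{hol} give
$\|\dot u(s_1)-\dot u(s_2)\|\le c(|s_1-s_2|/s_1)^{1/2}$. This implies
\eqref{wh}, as $\nu\le1/2$.

Let $h\le t\le T$ and $0\le s\le t$. By \eqref{gl} and \eqref{wh},
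\[
|\ell(t)|\,\|\dot u(\sigma(t))-\dot u(\sigma(s))\|\le c\,(t-s)^\nu\|\chi\|_X .
\]
With \eqref{f} and \eqref{Kl} we obtain $\|f(t)-f(s)\|\le c(t-s)^\nu\|\chi\|_X$.
Apply Lemma~\ref{L2} with $\cI=[h,T]$ to $f^{\ph,\chi}$ and to
$f^{\psi,\chi}-f^{\ph,\chi}$. By Proposition~\ref{P1}, the hypothesis of
Lemma~\ref{L4} holds with $s_0=h$.
\end{proof}

We come to the converse of Proposition~\ref{P4}.

\begin{definition}
A pair $(\bph,t_0)$ with $\bph\in X_F$ and $0<t_0<t_{\bph}$ is called
{\tt active} if, along $u^{\bph}$, one has $\sigma(t_0)<0$,
$\dot\sigma(t_0)\ne0$, and $\ell(t_0)\ne0$ for some $\chi\in T_{\bph}X_F$. The
{\tt value} of the pair is $\bph(\sigma(t_0))\in E$.
\end{definition}

\begin{proposition}\label{P6}
Assume (H3) and (H4). Let $(\bph,t_0)$ be an active pair with value $\bar x$,
and let $t_0<T<\min\{t_0+h,t_{\bph}\}$. If $G_T$ is Lipschitz near $\bph$, then
$\kappa(DB(\cdot))$ is bounded near $\bar x$.
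\end{proposition}

\begin{proof}
Put $\theta_0=\sigma_{\bph}(t_0)\in(-h,0)$, $m=\dot\sigma_{\bph}(t_0)$ and
$p=\dot{\bph}(\theta_0)$. Let $\bar\chi$ be a tangent vector with
$\ell(t_0)\neq0$. Choose $\pi$ so that $\pi(\psi)=\psi$ on $[-h,\theta_0/2]$.
For $\ph\in W$ we always take $\chi=D\pi(\ph)\bar\chi$; it equals $\bar\chi$ at
$\ph=\bph$. Choose $\cI=[t_0-\rho,t_0+\rho]\subset(\max\{0,T-h\},T)$, and then
$W$, so small that $G_T$ is Lipschitz on $W$ and, for all $\ph\in W$,
\begin{equation}\label{sig}
|\ell|\ge1/c\ \text{ and }\ \tfrac12\le\dot\sigma/m\le2\ \text{ on }\cI,
\qquad|\sigma(t_0)-\theta_0|\le|m|\rho/4 .
\end{equation}

{\it Step 1.} We show that if $\ph\in W$, $t_1\in\cI$, and $\dot u\circ\sigma$
is constant on a left neighbourhood of $t_1$, then
\begin{equation}\label{key}
\Big\|A\int_0^{t_1}S(t_1-s)K(t_1)\dot u(\sigma(s))\,ds\Big\|\le c .
\end{equation}
The quotients $w^\mu=(u^{\pi(\ph+\mu\bar\chi)}-u^\ph)/\mu$ converge uniformly to
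$v$ as $\mu\to0$. Since $G_T$ is Lipschitz, $\|\dot w^\mu\|\le c$ on $\cI$ for
small $\mu$. By \eqref{eq}, also $\|Aw^\mu\|\le c$ on $\cI$. The operators
$AS(s)$, $0<s\le1$, are bounded, so in the limit $\|AS(s)v(t_1)\|\le c$.
Consequently $\|Av(t_1)\|\le c$ provided $v(t_1)\in D(A)$.

Write $f(s)=f_1(s)-\ell(t_1)K(t_1)\dot u(\sigma(s))$, where
\[
f_1(s)=K(s)v(\sigma(s))-\big[\ell(s)K(s)-\ell(t_1)K(t_1)\big]\dot u(\sigma(s)).
\]
By \eqref{Kl}, $\|f_1(s)-f_1(t_1)\|\le c|s-t_1|^\gamma$. So
$\|A(S*f_1)(t_1)\|\le c$ by Lemma~\ref{L2}. The integral in \eqref{key} lies in
$D(A)$, because $S$ is analytic and $\dot u\circ\sigma$ is constant to the left
of $t_1$. Hence $v(t_1)\in D(A)$, and \eqref{key} follows from \eqref{var} and
$|\ell(t_1)|\ge1/c$.

{\it Step 2.} We construct histories for which $\dot u\circ\sigma$ is a
prescribed function. Since $\sigma$ depends on the history, this is a fixed
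point problem. Let $0<d\le\min\{1,|m|\rho/8\}$ be so small that
$\cP=[\theta_0-2d,\theta_0+2d]\subset(-h,\theta_0/2)$, and put
$\delta=d/(2|m|)\le\rho/16$. Let $\mathcal T$ be the set of maps $\cP\to\cI$
with Lipschitz constant at most $2/|m|$. It is a compact convex subset of
$C(\cP)$. By \eqref{sig}, for $\ph\in W$ we have $\cP\subset\sigma_\ph(\cI)$,
and the restriction $\tau_\ph$ of $(\sigma_\ph|_{\cI})^{-1}$ to $\cP$ lies in
$\mathcal T$. It depends continuously on $\ph$, since
$\|\tau_\ph-\tau_\psi\|_\infty\le(2/|m|)\|\sigma_\ph-\sigma_\psi\|_\infty$.

Take a $C^1$ function $\zeta$ supported in $\cP$, with $0\le\zeta\le1$,
$|\dot\zeta|\le2/d$, and $\zeta=1$ on $[\theta_0-d,\theta_0+d]$. Let
$\|x-\bar x\|\le\eps$. Let $g\in C^1_c((0,\delta);E)$, $\|g\|_\infty\le1$, be
extended by zero to $\R$. For $\tau\in\mathcal T$ define $\psi_\tau\in X$ by
\[
\psi_\tau(\theta)=\bph(\theta)+\zeta(\theta)\Big[x+(\theta-\theta_0)p-\bph(\theta)
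+\eps\int_{\theta_0}^\theta g\big(\tau(\theta_0)-\tau(\xi)\big)\,d\xi\Big]
\]
on $\cP$, and $\psi_\tau=\bph$ elsewhere. The map $\tau\mapsto\psi_\tau\in X$ is
continuous, and
\[
\|\psi_\tau-\bph\|_X\le c\,\Big(\max_{\cP}\|\dot{\bph}-p\|+\eps/d\Big)
\]
with an absolute constant $c$. Fix first $d$ and then $\eps>0$ so small that
$\pi(\psi_\tau)$ is defined and lies in $W$ for all $x$, $g$ and $\tau$. By
Schauder's theorem, the map $\tau\mapsto\tau_{\pi(\psi_\tau)}$ has a fixed point
$\tau\in\mathcal T$.

{\it Step 3.} Put $\ph=\pi(\psi_\tau)$ and $t_1=\tau(\theta_0)$. Then
$\ph=\psi_\tau$ on $\cP$ and $\sigma(t_1)=\theta_0$, so $K(t_1)=DB(x)$. By
\eqref{sig}, $|t_1-t_0|\le\rho/2$. Thus every $s\in[t_1-\delta,t_1]$ lies in
$\cI$ and satisfies $|\sigma(s)-\theta_0|\le d$ and $\tau(\sigma(s))=s$. For
these $s$,
\[
\dot u(\sigma(s))=p+\eps\,g(t_1-s).
\]
As $g$ vanishes near $0$, Step 1 applies. The vector in \eqref{key} equals
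\[
\int_0^{t_1-\delta}\!\!AS(t_1-s)DB(x)\dot u(\sigma(s))\,ds+(\id-S(\delta))DB(x)p
+\eps A\int_0^\delta S(s)DB(x)g(s)\,ds .
\]
The first two terms are bounded independently of $x$ and $g$, hence so is the
third. By Lemma~\ref{L1}(ii), $\kappa_\delta(DB(x))$ is bounded for
$\|x-\bar x\|\le\eps$.
\end{proof}

It remains to find active pairs. Fix $\lambda\in E^*\setminus\{0\}$ and consider
the smooth delay
\begin{equation}\label{rstar}
r_*(\ph)=\varrho\big(\lambda\ph(-h)\big),\qquad\varrho(\xi)=\tfrac h4(3+\sin\xi).
\end{equation}

\begin{proposition}\label{P7}
Assume (H3).

{\bf (i)} For $r=r_*$ all solutions are global. For every $\bar x\in E$ and
$t_0\in(0,h)$ there is an active pair $(\bph,t_0)$ with value $\bar x$.

{\bf (ii)} If $r$ is not constant, there is $\bph\in X_F$ such that
$(\bph,t_0)$ is active for all small $t_0>0$.
\end{proposition}

\begin{proof}
(i) Here $F(\ph)$ depends only on $\ph|_{[-h,-h/2]}$. So on each successive
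interval of length $h/2$ the right-hand side of \eqref{eq} is a known $C^1$
function, and solutions are global. Choose $\xi$ with
$\max\{t_0,h/2\}<\varrho(\xi)<h$; then $\varrho'(\xi)\ne0$. Put
$\theta_1=t_0-h$ and $\theta_0=t_0-\varrho(\xi)$, so that
$-h<\theta_1<\theta_0<0$. Take $\psi\in C^1$ with $\psi=0$ near $0$,
$\lambda\psi=\xi$ near $\theta_1$ and $\psi(\theta_0)=\bar x$. For
$\eta<\min\{h/2,|\theta_0|\}$ the function $\bph=\psi+a_\eta F(\psi)$ lies in
$X_F$. Near $t_0$ we have $\sigma(t)=t-\varrho(\xi)$. Finally,
$\ell(t_0)=\varrho'(\xi)\,\lambda\chi(\theta_1)$ is non-zero for some tangent
vector $\chi$, by Lemma~\ref{L3}(iii).

(ii) We claim that there is $\bph\in X_F$ with
\begin{equation}\label{act}
Dr(\bph)\ne0,\qquad Dr(\bph)\dot{\bph}\ne1 .
\end{equation}
Suppose not. By Lemma~\ref{L3}(iii) there is $\psi\in X_F$ with $Dr(\psi)\ne0$.
Along $u=u^\psi$ the continuous function $Dr(u_t)\dot u_t$ takes only the values
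$0$ and $1$, and equals $1$ at $t=0$. So $r(u_t)=r(\psi)+t$ on $[0,t_\psi)$,
which forces $t_\psi\le h$. On the other hand $\sigma$ is constant, so $u$
solves $\dot u+Au=F(\psi)$. Therefore $u_t$ converges in $X$ to a point of $X_F$
as $t\to t_\psi$, and $u$ can be continued. This contradiction proves the claim.

By \eqref{act}, $\bph$ is not a minimum point of $r$, so $\sigma(0)<0$. Also
$\dot\sigma(0)\ne0$, and $\ell(0)=Dr(\bph)\chi\ne0$ for some tangent vector by
Lemma~\ref{L3}(iii). These three properties persist for small $t_0>0$.
\end{proof}

Propositions \ref{P4}--\ref{P7} now yield the main result.

\begin{theorem}\label{T3}
Let $S$ be analytic, and let $B:E\to E$ be $C^1$-smooth with a locally H\"older
derivative. Let $G_t$ be the evolution operators of \eqref{eq}, \eqref{F} on
$X_F$, for a $C^1$ delay $r:C\to[0,h]$.

{\bf (i)} If $r$ satisfies (H4), then $G_t$ is $C^1$-smooth for every $t\ge2h$.

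{\bf (ii)} If $\kappa(DB(\cdot))$ is locally bounded, then $G_t$ is
$C^1$-smooth for every $r$ and every $t\ge0$.

{\bf (iii)} If $\kappa(DB(\cdot))$ is not locally bounded, then for $r=r_*$
none of the operators $G_t$, $0<t<2h$, is locally Lipschitz.

{\bf (iv)} Let $\kappa(DB(\cdot))$ be unbounded on every non-empty open set,
and let $r$ satisfy (H4). Then all $G_t$ are $C^1$-smooth if and only if $r$ is
constant.

\noindent In (i) and (ii), $DG_t(\ph)\chi=v_t$ with $v$ given by \eqref{var}.
The function $v$ is $C^1$ and solves \eqref{vareq} on $[h,t_\ph)$ in case (i)
and on $[0,t_\ph)$ in case (ii).
\end{theorem}

\begin{proof}
Parts (i), (ii) and the sufficiency in (iv) are Propositions~\ref{P5} and
\ref{P4}; the assertions on $v$ come from Lemma~\ref{L4}. For (iii), let
$\kappa(DB(\cdot))$ be unbounded in every neighbourhood of $\bar x$, and let
$0<t<2h$. Choose $t_0$ with $\max\{0,t-h\}<t_0<\min\{t,h\}$, and apply
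Propositions~\ref{P7}(i) and \ref{P6} with $T=t$. In (iv), if $r$ is not
constant, Propositions~\ref{P7}(ii) and \ref{P6} show that $G_t$ is not
Lipschitz near $\bph$ for $0<t<\min\{h,t_{\bph}\}$.
\end{proof}

For a linear $B$ and a delay satisfying (H4), Theorem~\ref{T3} says that all
$G_t$ are $C^1$-smooth if and only if $\kappa(B)<\infty$ or $r$ is constant.
Baillon's theorem (\cite{Baillon}, see also \cite{JSW}) states that if $A$ is
unbounded and $\kappa(\id)<\infty$, then $E$ contains a copy of $c_0$. So (iii)
and (iv) apply to $B=\id$ for every analytic semigroup with unbounded generator
on a reflexive space.

\begin{remark}\label{R2}
The H\"older condition on $DB$ cannot be omitted from (i) or (ii). Let $A\ge0$
be unbounded and self-adjoint in a Hilbert space, so that $\kappa(\id)=\infty$.
Take a unit vector $e\in D(A)$ and $g$ from Lemma~\ref{L1}(iii) with $K=\id$.
Subtracting the continuous $D(A)$-valued function $\langle g,e\rangle e$, we may
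assume $g\perp e$. Put $r\equiv0$ and
\[
B(x)=\big(1+\langle x,Ae\rangle\big)e+\int_0^{\langle x,e\rangle}g(\xi)\,d\xi .
\]
This map is $C^1$ and globally Lipschitz, so solutions are global
\cite[Section 6.1]{Pazy}. Its derivative is bounded and has rank at most two.
Hence $\kappa(DB(\cdot))$ is bounded, by Lemma~\ref{L5} below. Every solution
satisfies $\langle u(t),e\rangle=\langle u(0),e\rangle+t$. Take
$\ph(\theta)=\theta e$, which lies in $X_F$, and a tangent vector with
$\langle\chi(0),e\rangle=1$. Then $\langle v(t),e\rangle=1$ and
$f(t)=\langle v(t),Ae\rangle e+g(t)$. Thus $v(t)\notin D(A)$ for rational $t>0$,
and $v$ is not differentiable at these times. So $v_t\notin X$ for all $t>0$,
and by Proposition~\ref{P1} no $G_t$, $t>0$, is differentiable at $\ph$.

For an individual $B$ which is merely $C^1$, and for non-analytic semigroups, we
have only the sufficient condition of Theorem~\ref{T2}.
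\end{remark}

\section{Examples of nonlinearities and of a state-dependent delay}

We first compute the semivariation in the self-adjoint case. Spectral sums with
logarithmic weights also appear in \cite{Shikhman}, for the different problem of
dependence on a state-independent delay measure.

\begin{lemma}\label{L5}
Let $A\ge0$ be self-adjoint in a Hilbert space $E$. Let $P_0$ be its spectral
projection for $[0,2)$, and $P_k$ the one for $[2^k,2^{k+1})$, $k\ge1$. Then for
$K\in L(Y,E)$
\[
\frac1{81}\sum_{k\ge1}\|P_kK\|^2\le\kappa(K)^2\le4\sum_{k\ge0}\|P_kK\|^2 .
\]
In particular, for $Y=E$, $\kappa(K)$ is at most twice the Hilbert--Schmidt norm
of $K$.
\end{lemma}

\begin{proof}
We have $\int_0^1\|AS(s)P_k\|\,ds\le2$ for all $k$. So for $\|g\|_\infty\le1$
the $k$-th component of $A\int_0^1S(s)Kg(s)\,ds$ has norm at most $2\|P_kK\|$.
This gives the upper bound. For the lower bound let $\|y_k\|_Y\le1$ and
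$z_k=(S(2^{-k})-S(2^{1-k}))Ky_k$, $1\le k\le n$. Then
$\|\sum\pm z_k\|\le\kappa(K)$ for all choices of signs. Averaging the squares
over the signs gives $\sum\|z_k\|^2\le\kappa(K)^2$. Since
$e^{-\xi}-e^{-2\xi}>1/9$ on $[1,2]$, we have
$\|z_k\|\ge\|P_kz_k\|\ge\|P_kKy_k\|/9$.
\end{proof}

\begin{example}
Let $A$ be the Dirichlet Laplacian $-\Delta$ in $L^2(\Omega)$, with $\Omega$
bounded, and let $Y=D(\log^\beta(2+A))$, $\beta\ge0$. By Weyl's law $P_k\ne0$
for all large $k$, so $\|P_kJ\|$ is comparable to $k^{-\beta}$. By
Theorem~\ref{T2}, this space can replace $D(A^\alpha)$ {\it if and only if}
$\beta>1/2$. For $\beta\le1/2$ consider
\[
B(x)=\log^{-\beta}(2+A)\,\frac{x}{\sqrt{1+\|x\|^2}} .
\]
This map is bounded, Lipschitz and $C^\infty$ from $L^2(\Omega)$ to $Y$. Its
derivative at any point is $\log^{-\beta}(2+A)$ times an invertible operator, so
$\kappa(DB(x))=\infty$ for all $x$. Parts (i), (iii) and (iv) of
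Theorem~\ref{T3} apply.
\end{example}

\begin{example}
Consider the local equation
\[
\partial_tu(t,x)=\Delta u(t,x)-\mu\,u(t,x)+b\big(u(t-r(u_t),x)\big)
\]
with Neumann boundary conditions on a smooth bounded domain, and $b\in C^3(\R)$.
The diffusive Nicholson equation is of this form. On $E=C(\bar\Omega)$ the
semigroup is analytic \cite[Section 3.1]{Lunardi}, and $B(w)=b\circ w$ has a
locally Lipschitz derivative. So under (H4), $G_t$ is $C^1$-smooth for
$t\ge2h$.

Now let $E$ be the little H\"older space $h^\vartheta(\bar\Omega)$,
$0<\vartheta<1$. It is a continuous interpolation space between $C(\bar\Omega)$
and the domain of the Neumann Laplacian. By the theorem of Da Prato and Grisvard
(\cite{DG}, \cite[Sections 3.1 and 4.3]{Lunardi}), in this space
$S*f\in C([0,T];D(A))$ for every $f\in C([0,T];E)$. So $\kappa(\id)<\infty$ by
Lemma~\ref{L1}(iii). The map $B$ is $C^1$ on $E$. By Theorem~\ref{T2} with
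$Y=E$, all $G_t$, $t\ge0$, are $C^1$-smooth for every $C^1$ delay.
\end{example}

\begin{example}
For any $C_0$-semigroup and $Y=D(A)$ we have
$\kappa(J)\le\sup_{[0,1]}\|S(t)\|$. So Theorem~\ref{T2} applies to the wave
equation $w_{tt}=w_{xx}+b(w(t-r,x))$ on $(0,1)$ with Dirichlet conditions, where
$b\in C^3$, $b(0)=0$, and $r$ is any $C^1$ state-dependent delay. Indeed, on
$E=H_0^1\times L^2$ the map $B(w_1,w_2)=(0,b\circ w_1)$ is $C^1$ into
$D(A)=(H^2\cap H^1_0)\times H^1_0$.
\end{example}

We end with the threshold delay of \cite[Section 4]{KR}. Let $E=L^2(\Omega)$,
let $S$ and $B$ be as in Theorem~\ref{T3}, and define $r(\ph)$ by
\[
\int_{-r(\ph)}^0q(\ph(s))\,ds=1,\qquad q(x)=\frac{C_1}{C_2+\|x\|^2}+C_3,
\]
where $C_i>0$ and $C_3h\ge1$. Then $r_0\le r<h$ with $r_0=(C_1/C_2+C_3)^{-1}$.
By the implicit function theorem $r$ is $C^1$ on $C$, and
\[
Dr(\ph)\chi=-\frac1{q(\ph(-r(\ph)))}\int_{-r(\ph)}^0Dq(\ph(s))\chi(s)\,ds .
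\]
The maps $q$ and $Dq$ are bounded and Lipschitz, so $r$ is Lipschitz. Hence
$\ph\mapsto\ph(-r(\ph))$ is Lipschitz in the norm of $C$ on bounded subsets of
$C^1$, and (H4) holds with $\gamma=1$. The formula also gives
$\dot\sigma(t)=q(u(t))/q(u(\sigma(t)))>0$, and $Dr(\ph)\ph\ne0$ whenever
$\ph(0)\ne0$.

Given $\bar x\in E$, choose $\bph\in C^1$ with $\bph=\bar x$ on $[-h,-r_0/2]$,
$\bph(0)\in D(A)\setminus\{0\}$ and $\dot{\bph}(0)=B(\bar x)-A\bph(0)$. Then
$\bph\in X_F$ satisfies \eqref{act}. So for small $t_0$ the pair $(\bph,t_0)$ is
active with value $\bar x$. Propositions~\ref{P4}--\ref{P6} therefore give the
following answer for this delay. The operators $G_t$, $t\ge2h$, are always
$C^1$-smooth. All $G_t$, $t\ge0$, are $C^1$-smooth if and only if
$\kappa(DB(\cdot))$ is locally bounded. For self-adjoint $A\ge0$ this means that
\[
x\longmapsto\sum_{k\ge0}\|P_k\,DB(x)\|^2\quad\text{is locally bounded on }L^2(\Omega).
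\]

\end{document}
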